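# A short proof of the Djakov–Mityagin equiconvergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djakov and Mityagin proved that the spectral decompositions of a Hill operator with an $H^{-1}$ potential and of the free operator are equiconvergent in $L^a\to L^b$ operator norms. We give a short, self-contained proof, including the rates. It rests on a pointwise bound for the kernel of the difference of the spectral projections. The same bound gives norm convergence at the endpoint $1/a-1/b=1/2$.

## 1. Results

Let $I=[0,\pi]$. Let $Q\in L^2(I)$ be complex valued and extended $\pi$-periodically, and let $v=Q'$. Following Savchuk and Shkalikov [7], the operator $-d^2/dx^2+v$ is defined by
$$L(Q)u=-(u^{[1]})'-Qu',\qquad u^{[1]}=u'-Qu .$$
Its domain consists of those $u$ for which $u$ and $u^{[1]}$ are absolutely continuous, $L(Q)u\in L^2(I)$, and a fixed one of the following boundary conditions holds:
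$$\mathrm{Per}^\pm:\ u(\pi)=\pm u(0),\ \ u^{[1]}(\pi)=\pm u^{[1]}(0);\qquad \mathrm{Dir}:\ u(0)=u(\pi)=0 .$$
Let $S_N=S_N(Q)$ be the Riesz projection of $L(Q)$ for the eigenvalues with real part less than $N^2+N$, and let $S_N^0=S_N(0)$. The proof will show that $S_N$ is well defined for large $N$ and has a bounded kernel.

Expand $Q$ as $\sum_{k\in2\mathbb Z}q_ke^{ikx}$ for $\mathrm{Per}^\pm$, and as $\sum_{k\ge1}q_k\sqrt2\sin kx$ for $\mathrm{Dir}$. Let $Q_N$ be the sum of the terms with $|k|<N$, and put
$$E_N=\|Q-Q_N\|_2,\qquad F_N=N^{-1}\|Q_N'\|_2 .$$
By Parseval's identity, $F_N\le\|Q\|_2$ and $E_N+F_N\to0$. The condition $v\in H^{-\alpha}$ means that $\sum|k|^{2-2\alpha}|q_k|^2<\infty$ for the exponential expansion. We write $\|\cdot\|_{a\to b}$ for the operator norm from $L^a(I)$ to $L^b(I)$.

### The theorem to be proved

**Theorem A** (Djakov and Mityagin [1, Theorems 23 and 14]).

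1. *Let $1<a\le b<\infty$ and $\delta=\frac12-(\frac1a-\frac1b)>0$. Then*
$$\|S_N-S_N^0\|_{a\to b}=O(N^{-\tau}+E_N).$$
*Here $\tau=\delta$ if $a<2<b$. One may take any $\tau<1-1/a$ if $b\le2$, and any $\tau<1/b$ if $a\ge2$.*

2. *Let $v\in H^{-\alpha}$. If $0<\alpha\le\frac12$, then $\|S_N-S_N^0\|_{1\to\infty}=o(N^{\alpha-1/2})$. If $\frac12<\alpha<1$ and $\frac1a=\frac32-\alpha$, then $\|S_N-S_N^0\|_{a\to\infty}\to0$. (For $\mathrm{Dir}$ with $\alpha=\frac12$, the hypothesis is imposed on the sine coefficients.)*

### Previous work

The proof in [1] expands the resolvent in the Fourier basis and splits $S_N-S_N^0$ into a part linear in $v$ and a remainder. The linear part is computed by residues and estimated through double sums. The remainder requires Hilbert–Schmidt estimates in several ranges of the spectral parameter. The two parts of Theorem A are proved separately, and the Dirichlet case of part 2 uses weighted bounds for the discrete Hilbert transform.

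Sadovnichaya [4] proved uniform equiconvergence for $\mathrm{Dir}$, $Q\in L^2$ and each fixed $f\in L^2$, using refined eigenfunction asymptotics. In [5] she proved $L^a\to L^b$ equiconvergence, for each fixed $f$, for Dirac systems with potentials in $L^\varkappa$ and $1/\varkappa+1/a-1/b\le1$ (with one exceptional triple). That proof also isolates the linear term, and it uses completeness of the root functions.

Savchuk and Sadovnichaya [6] state the corresponding result for Sturm–Liouville operators with regular boundary conditions. I have not seen its detailed proof, and I claim no novelty for endpoint convergence on a fixed $f$. For integrable coefficients and operators of any order, see [3].

### What is new

The main contribution is the proof. It treats all orders of perturbation theory and all three boundary conditions at once. It uses no residue calculation, eigenfunction asymptotics, completeness theorem or prior localization of the spectrum. It yields the following estimate, which contains both parts of Theorem A.

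**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Let $E_N+F_N\le c$, let $1\le a\le2\le b\le\infty$, and put $s=\frac1a-\frac1b-\frac12$. Then*
$$\|S_N-S_N^0\|_{a\to b}\le C\,N^{s}(E_N+F_N)\qquad\text{if } s\ge0,\tag{1}$$
$$\|S_N-S_N^0\|_{a\to b}\le C\,(E_N+N^{s}\|Q\|_2)\qquad\text{if } s\le0.\tag{2}$$
*For $\mathrm{Dir}$, estimate (1) also holds when $Q_N$, $E_N$ and $F_N$ are defined from the exponential expansion.*

In particular, $\|S_N-S_N^0\|_{2\to\infty}\to0$ for every $Q\in L^2$. Uniform equiconvergence for such $Q$ under $\mathrm{Per}^\pm$ was left open in [1].

Beyond basic facts about Fourier series and Riesz projections, we use two textbook results.

- **Hilbert's inequality** [2, Theorem 316]. For $\phi,\psi\ge0$,
$$\int_0^\infty\!\!\int_0^\infty\frac{\phi(r)\psi(r')}{r+r'}\,dr\,dr'\le\pi\|\phi\|_2\|\psi\|_2 .$$
- **The Riesz–Thorin theorem** [9, Chapter XII]. The quantity $\log\|T\|_{a\to b}$ is a convex function of $(1/a,1/b)\in[0,1]^2$.

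Integrating the Green function over large circles is the classical method of Birkhoff and Tamarkin [8]. The first-order system for quasi-derivatives comes from [7]. Inequalities of Hardy–Hilbert type were applied to the linear term in [4, 5].

Below, $X\lesssim Y$ means $X\le CY$ with an absolute constant. The operator norm of a $2\times2$ matrix is written $|\cdot|$.

## 2. A pointwise bound for the kernel

Let $d(x,y)=\operatorname{dist}(x-y,\pi\mathbb Z)$. For $0\le W\in L^1(I)$, define the symmetric kernel
$$K_W(x,y)=\int_I\frac{W(\xi)\,d\xi}{N^{-1}+d(x,\xi)+d(\xi,y)} .$$
We use the same letter for an integral operator and its kernel.

**Proposition 2.** *There is an absolute constant $c_0>0$ with the following property. Let $Q=P+h$, where $P$ is absolutely continuous, $P(0)=P(\pi)$, and*
$$\|h\|_1+N^{-1}\big(\|P'\|_1+\|h\|_2^2\big)\le c_0.\tag{3}$$
*Then, almost everywhere on $I\times I$,*
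$$|S_N(Q)-S_N(P)|\lesssim K_{|h|}+N^{-1}K_{|h|^2},\qquad |S_N(P)-S_N^0|\lesssim N^{-1}K_{|P'|}.$$

*Proof.* Let $|\lambda|\ge N$ and $\operatorname{dist}(\lambda,\mathbb Z)\ge\frac14$. Put $t=|\operatorname{Im}\lambda|$.

**Step 1: a first-order system.** Put $\tilde u=u'-hu=u^{[1]}+Pu$. Then
$$L(Q)u=-\tilde u'-h\tilde u+(P'-h^2)u.$$
So, for $U=(u,\tilde u/\lambda)^T$, the equation $(\lambda^2-L(Q))u=f$ is equivalent to
$$U'=(\lambda J+A)U+\Phi,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad A=\begin{pmatrix}h&0\\ (P'-h^2)/\lambda&-h\end{pmatrix},\tag{4}$$
with $\Phi=(0,f/\lambda)^T$. Since $P(0)=P(\pi)$, the boundary conditions become $U(\pi)=\pm U(0)$ or $U_1(0)=U_1(\pi)=0$. We solve this problem for arbitrary $\Phi\in L^1(I;\mathbb C^2)$.

**Step 2: the case $A=0$.** On $\mathbb R/2\pi\mathbb Z$, the unique solution of $U'=\lambda JU+\Phi$ is the convolution $g*\Phi$, where
$$g(x)=(1-e^{2\pi\lambda J})^{-1}e^{x\lambda J},\qquad0<x<2\pi .$$
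The matrix $g(x)$ is normal, and its eigenvalues have moduli $|e^{\pm i\lambda(x-\pi)}|/(2|\sin\pi\lambda|)$. Since $\operatorname{dist}(\lambda,\mathbb Z)\ge\frac14$, we have $e^{\pi t}\lesssim|\sin\pi\lambda|$. Hence
$$|g(x)|\lesssim e^{t(|x-\pi|-\pi)}=e^{-t\operatorname{dist}(x,2\pi\mathbb Z)}.$$

Let $\sigma=\operatorname{diag}(1,-1)$. The boundary problems on $I$ are the restrictions of the problem on the circle to functions with a symmetry:

- for $\mathrm{Per}^\pm$, $\ \Phi(x+\pi)=\pm\Phi(x)$ and $U(x+\pi)=\pm U(x)$;
- for $\mathrm{Dir}$, $\ \Phi(-x)=\sigma\Phi(x)$ and $U(-x)=-\sigma U(x)$. (Here we use $\sigma J=-J\sigma$.)

They are therefore uniquely solvable, with Green matrices
$$G_0(x,y)=g(x-y)\pm g(x-y-\pi)\qquad\text{and}\qquad G_0(x,y)=g(x-y)+g(x+y)\sigma,$$
respectively. For $x,y\in I$, each of $x-y$, $x-y-\pi$ and $x+y$ is at distance at least $d(x,y)$ from $2\pi\mathbb Z$. So there is an absolute constant $M$ such that
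$$|G_0(x,y)|\le Me^{-td(x,y)} .$$

**Step 3: general $A$.** Take $c_0=1/(2M)$. By (3), $M\|A\|_1\le\frac12$. The boundary problem for (4) is equivalent to $U=G_0AU+G_0\Phi$, and $G_0A$ has norm at most $\frac12$ on $C(I;\mathbb C^2)$. Its unique solution is $U=G_A\Phi$, where
$$G_A=\sum_{n\ge0}(G_0A)^nG_0.$$
By the triangle inequality for $d$, the kernel of the $n$-th term is bounded by $M^{n+1}\|A\|_1^n\,e^{-td(x,y)}$. Therefore
$$|G_A(x,y)|\le2Me^{-td(x,y)} .\tag{5}$$
In particular, $(\lambda^2-L(Q))^{-1}$ exists and has the bounded kernel $\lambda^{-1}(G_A)_{12}$. It is compact, so the spectrum of $L(Q)$ is discrete.

**Step 4: the contour.** Let $z=\zeta^2$ be an eigenvalue, with $\operatorname{Re}\zeta\ge0$. By Step 3, either $|\zeta|<N+\frac14$, or $|\zeta-n|<\frac14$ for an integer $n\ge N+1$. Thus
$$|z|<N^2+\tfrac12N+\tfrac1{16}\qquad\text{or}\qquad\operatorname{Re}z>N^2+\tfrac32N+\tfrac12 .\tag{6}$$
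Put $\mu=N+\frac12$. By (6), the circle $|z|=\mu^2$ encloses exactly the eigenvalues with $\operatorname{Re}z<N^2+N$. Parametrize it by $z=\lambda^2$, where $\lambda=\mu e^{i\theta}$ and $|\theta|\le\pi/2$. Then $\operatorname{dist}(\lambda,\mathbb Z)\ge\frac12$, $\ t=\mu|\sin\theta|$, and
$$S_N(Q)=\frac1{2\pi i}\oint(z-L(Q))^{-1}dz=\frac1\pi\int_{-\pi/2}^{\pi/2}\lambda\,(G_A)_{12}\,d\theta .\tag{7}$$

**Step 5: comparison.** Steps 1–4 also apply to the splittings $P=P+0$ and $0=0+0$. Let $A$ and $B$ be the matrices in (4) for two of our three splittings. The resolvent identity $G_A-G_B=G_A(A-B)G_B$ and (5) give
$$|G_A(x,y)-G_B(x,y)|\le4M^2\int_Ie^{-t(d(x,\xi)+d(\xi,y))}\,|A(\xi)-B(\xi)|\,d\xi .$$
When we compare $Q$ with $P$, we have $|A-B|\le|h|+|h|^2/N$. When we compare $P$ with $0$, we have $|A-B|\le|P'|/N$. Insert these bounds in (7). The proposition follows because $|\sin\theta|\ge2|\theta|/\pi$ gives, for $r>0$,
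$$\frac1\pi\int_{-\pi/2}^{\pi/2}\mu\,e^{-r\mu|\sin\theta|}\,d\theta\le\min\Big(\mu,\frac1r\Big)\lesssim\frac1{N^{-1}+r}.\qquad\blacksquare$$

## 3. The norm of the majorant

**Lemma 3.** *If $1\le a\le2\le b\le\infty$ and $s=\frac1a-\frac1b-\frac12\ge0$, then*
$$\|K_W\|_{a\to b}\lesssim N^s\|W\|_2\qquad\text{and}\qquad\|K_W\|_{a\to b}\lesssim N^{s+1/2}\|W\|_1 .$$

*Proof.* The admissible points $(1/a,1/b)$ form a triangle, whose vertices correspond to $(a,b)=(1,\infty)$, $(2,\infty)$ and $(1,2)$. By Riesz–Thorin it suffices to treat the vertices. Since $K_W$ is symmetric, the third follows from the second by duality.

Put $\varphi_x(y)=(N^{-1}+d(x,y))^{-1}$. Then $\|\varphi_x\|_\infty=N$ and $\|\varphi_x\|_2\le\sqrt{2N}$.

The inequality $K_W(x,y)\le\int_IW\varphi_x$ gives both bounds at $(1,\infty)$. The triangle inequality gives $K_W(x,y)\le\|W\|_1\varphi_x(y)$, and hence the second bound at $(2,\infty)$.

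Finally, $d(x,\xi)+d(x,y)\le2\big(d(x,\xi)+d(\xi,y)\big)$, so
$$|K_Wf(x)|\le2\int_I\!\int_I\frac{W(\xi)\,|f(y)|}{d(x,\xi)+d(x,y)}\,d\xi\,dy\le4\pi\|W\|_2\|f\|_2 .$$
The last step is Hilbert's inequality for $W(x+r)+W(x-r)$ and $|f(x+r)|+|f(x-r)|$ on $0<r<\pi/2$, with $W$ and $f$ extended $\pi$-periodically. $\blacksquare$

## 4. Proof of Theorem 1

**Proof of (1).** Take $P=Q_N$ and $h=Q-Q_N$. For either expansion we have $P(0)=P(\pi)$, $\|h\|_2=E_N$ and $\|P'\|_2=NF_N$. So (3) holds if $c\le1$ is small enough. For $s\ge0$, Proposition 2 and Lemma 3 give
$$\|S_N(Q)-S_N(P)\|_{a\to b}\lesssim N^sE_N+N^{s-1/2}E_N^2\lesssim N^sE_N,\tag{8}$$
$$\|S_N(P)-S_N^0\|_{a\to b}\lesssim N^sF_N.\tag{9}$$
Adding these proves (1).

Estimate (1) already implies everything in Theorem A except the rate in part 1. The rest of this section is needed only for that rate.

**Proof of (2).** Let $s\le0$. Increasing $b$ until $s=0$ and using Hölder's inequality, we see that the left side of (8) is still $\lesssim E_N$. It remains to bound the left side of (9) by $CN^s\|Q\|_2$. For $s=0$ this follows from (9), since $F_N\le\|Q\|_2$. By Riesz–Thorin, it suffices to prove it at the remaining vertex $a=b=2$:
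$$\|S_N(P)-S_N^0\|_{2\to2}\lesssim N^{-1/2}\|Q\|_2 .\tag{10}$$

Let $z=\lambda^2$ lie on the circle in (7). Put $R=(z-L(P))^{-1}$ and $R_0=(z-L(0))^{-1}$. Since $L(P)=L(0)+P'$,
$$R-R_0=RP'R_0=(1+RP')\,R_0P'R_0 .$$
By (5), the kernel of $R$ is bounded by $2M/N$. Hence $\|RP'\|_{2\to2}\lesssim F_N\le1$, and we only need to estimate $R_0P'R_0$.

Write $P=\sum_{|j|<N}p_je^{ijx}$, so that $\sum|p_j|^2\le\|Q\|_2^2$. The polynomial $P'$ is $\pi$-periodic for $\mathrm{Per}^\pm$ and even for $\mathrm{Dir}$. Thus $R_0P'R_0$ is the restriction, to $\pi$-periodic, $\pi$-antiperiodic or odd functions, of the operator on $L^2(\mathbb R/2\pi\mathbb Z)$ with Fourier matrix
$$T_{mk}=\frac{i(m-k)\,p_{m-k}}{(z-m^2)(z-k^2)},\qquad m,k\in\mathbb Z .$$
Only entries with $|m-k|<N$ can be nonzero, and for these
$$|z-m^2|+|z-k^2|\ \ge\ \mu\big(\big|\mu-|m|\big|+\big|\mu-|k|\big|\big)\ \ge\ \mu|m-k| .$$
The first inequality follows from $|z|=\mu^2$. For the second, the sum in parentheses is at least $\big||m|-|k|\big|=|m-k|$ if $mk\ge0$, and at least $2\mu-|m-k|\ge|m-k|$ if $mk<0$. Consequently
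$$|T_{mk}|\le\frac{|p_{m-k}|}{\mu}\Big(\frac1{|z-m^2|}+\frac1{|z-k^2|}\Big).$$

Next, for $t>0$,
$$\frac1{z-k^2}=\frac1{2\lambda}\Big(\frac1{\lambda-k}+\frac1{\lambda+k}\Big),\qquad \sum_{k\in\mathbb Z}\frac1{|\lambda-k|^2}\le\frac4t+\int_{\mathbb R}\frac{dr}{r^2+t^2}\lesssim\frac1t .$$
Here each of the two largest terms is at most $2/t$, because $|\lambda-k|\ge\max(\frac12,t)$. Bounding the operator norm of $T$ by its Hilbert–Schmidt norm, we obtain
$$\|R-R_0\|_{2\to2}\lesssim\frac{\|Q\|_2}{\mu}\Big(\sum_k\frac1{|z-k^2|^2}\Big)^{1/2}\lesssim\frac{\|Q\|_2}{\mu^2\,(\mu|\sin\theta|)^{1/2}} .$$
Since $|dz|=2\mu^2d\theta$ and $|\sin\theta|^{-1/2}$ is integrable, integration over the circle gives (10). $\blacksquare$

## 5. Deduction of Theorem A

**Part 1.** By Hölder's inequality we may replace $a$ by $\min(a,2)$ and $b$ by $\max(b,2)$. Then (2) gives the bound $O(N^{-\tau}+E_N)$ with
$$\tau=\delta\ \text{ if }a\le2\le b,\qquad\tau=1-\tfrac1a\ \text{ if }b\le2,\qquad\tau=\tfrac1b\ \text{ if }a\ge2 .$$
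This proves part 1, and includes the limiting values of $\tau$ excluded there.

**Part 2.** Use whichever expansion appears in the hypothesis, as (1) permits. By Parseval's identity,
$$N^{2-2\alpha}(E_N^2+F_N^2)=\pi\sum_{k\ne0}|k|^{2-2\alpha}|q_k|^2\,\min\Big\{\Big(\frac{|k|}N\Big)^{2\alpha},\Big(\frac N{|k|}\Big)^{2-2\alpha}\Big\}.$$
The minimum is at most $1$ and tends to $0$ for each fixed $k$. By dominated convergence, $E_N+F_N=o(N^{\alpha-1})$. So (1) gives
$$\|S_N-S_N^0\|_{a\to\infty}=o\big(N^{\frac1a+\alpha-\frac32}\big),\qquad1\le a\le2 .$$
Take $a=1$ if $\alpha\le\frac12$, and $\frac1a=\frac32-\alpha$ if $\alpha>\frac12$. $\blacksquare$

## 6. Integrable potentials and measures

The introduction of [1] singles out two further statements. They follow from the same kernel bound.

**Corollary 4.**

1. *If $v\in L^1(I)$, then $\|S_N-S_N^0\|_{1\to\infty}\to0$.*
2. *If $Q$ has bounded variation, then $\|(S_N-S_N^0)f\|_\infty\to0$ for every $f\in L^1(I)$.*

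*Proof.* (1) By (6), adding a constant to $v$ does not change $S_N$ for large $N$. So we may assume that $\int_Iv=0$, and take $P(x)=Q(x)=\int_0^xv$ and $h=0$. For large $N$, Proposition 2 gives
$$\|S_N-S_N^0\|_{1\to\infty}\lesssim\sup_x\int_I\frac{|v(\xi)|\,d\xi}{1+Nd(x,\xi)}\le\frac{\|v\|_1}{\sqrt N}+\sup_x\int_{d(x,\xi)<N^{-1/2}}|v(\xi)|\,d\xi .$$
The right side tends to $0$.

(2) Let $V$ be the variation of the periodic extension of $Q$ over one period. Take $P(x)=N\int_0^{1/N}Q(x+r)\,dr$ and $h=Q-P$. Then $\|h\|_\infty\le V$. Since $\|Q(\cdot+r)-Q\|_1\le rV$, we also have $\|P'\|_1\le V$ and $\|h\|_1\le V/N$.

The left side of (3) is therefore $O(1/N)$. By Proposition 2 and the second bound of Lemma 3, the norms $\|S_N-S_N^0\|_{1\to\infty}$ stay bounded as $N\to\infty$. By Theorem 1, the assertion holds for $f\in L^2$, and $L^2$ is dense in $L^1$. $\blacksquare$
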